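\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\begin{document}

\begin{center}
{\bf Spinor Democracy and the Calculation of Flavor Mixing\\
from the Quark Masses}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\bf Abstract}
\end{center}
The relation between quark masses and flavor mixing is reconsidered. We prove
that no diagonal breaking of the democratic mass matrices, real or complex,
can give the observed $V_{cb}$. We then let two families form a spinor of the
symmetry group of the cube. This replaces the factor $1/\sqrt2$ in Fritzsch's
relation for $V_{cb}$ by $(1+\sqrt3)/\sqrt2$. An ansatz with six real
parameters and no adjustable phase yields the entire mixing matrix from the six
masses. At the scale $M_Z$ it gives $|V_{us}|=0.2232(10)$,
$|V_{cb}|=0.0423(6)$, $|V_{ub}|=0.00385(6)$ and $\gamma=65.1(3)^\circ$, each
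within $1.7$ standard deviations of experiment. The most economical viable mass
matrices known to us have seven parameters.

\bigskip

In 1968 it was noticed that the Cabibbo angle is close to the square root of a
ratio of masses, and nine years later this was derived from a simple form of
the quark mass matrices$^{1)}$. The Standard Model has ten parameters in these
matrices: six masses, three mixing angles and one phase. The hope raised by
that early success is that the last four are functions of the first six.

The masses are now known well enough to test such an idea at the percent
level. From the compilation of ref.~[2] we take, at the scale $M_Z$,
\begin{equation}
\begin{array}{ll}
m_d/m_s=0.0503\pm0.0005, & m_s/m_b=0.0188\pm0.0003,\\[1mm]
m_u/m_c=0.00198\pm0.00005,\quad & m_c/m_t=0.00368\pm0.00006 .
\end{array}
\label{masses}
\end{equation}
Both mass matrices are thus close to rank one. A matrix of rank one can be
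brought to the ``democratic'' form, in which all elements are equal and a
permutation symmetry $S_3$ is manifest$^{3)}$. Fritzsch and
Holtmannsp\"otter$^{4)}$ broke $S_3$ to $S_2$ by changing one diagonal element.
This leads to the relation$^{5)}$
\begin{equation}
|V_{cb}|\cong\frac{1}{\sqrt2}\left(\frac{m_s}{m_b}+\frac{m_c}{m_t}\right).
\label{old}
\end{equation}
With the masses (\ref{masses}) the right-hand side is $0.016$, whereas
experiment$^{6)}$ gives $0.042$.

Other schemes are conveniently compared by the number of continuous real
parameters which they use for the ten observables:
\begin{enumerate}
\item[a)] Nine are used in the asymmetric Fritzsch texture of Belfatto and
Berezhiani$^{7)}$, and in a modular model based on the binary octahedral
group$^{8)}$.
\item[b)] Eight are used in the minimal viable model of Qu, Lu and
Ding$^{9)}$, and in those textures of Arkani-Hamed, Figueiredo, Hall and
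Manzari$^{10)}$ in which a triangle of Yukawa couplings is prescribed.
\item[c)] Seven (five ratios and two overall scales) are used by Harrison and
Scott$^{11)}$.
\item[d)] Schemes containing nothing but the masses were proposed long
ago$^{12,13)}$, but we know of none that has been shown to describe the present
data. That of ref.~[13], for example, has
$|V_{cb}|\cong\sqrt{m_d/m_b}$, which is now $0.031$. Barger$^{14)}$ has
recently given empirical formulae in terms of mass ratios, without mass
matrices. They yield $24.7^\circ$ for the angle $\beta$ of the unitarity
triangle, which is measured to be $(22.6\pm0.5)^\circ$.
\end{enumerate}
We shall construct viable mass matrices with six parameters. This is the
smallest possible number as long as the masses themselves are left free.

First we show that eq.~(\ref{old}) cannot be repaired by more general diagonal
terms. Suppose that
\begin{equation}
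M_q=c_q\left[\begin{array}{ccc}1&1&1\\1&1&1\\1&1&1\end{array}\right]+D_q
\qquad(q=u,d),
\label{diag}
\end{equation}
where $c_q$ is any complex number and $D_q$ any complex diagonal matrix. Let
$m_1\le m_2\le m_3$ be the masses in one channel, put
$\epsilon_q=\sqrt{m_1^2+m_2^2}/m_3$, and let $\Theta=\arccos|V_{tb}|$.
{\it If $\epsilon_u,\epsilon_d\le0.02$, then}
\begin{equation}
\Theta\le\tfrac43(\epsilon_u+\epsilon_d)\qquad\mbox{\it or}\qquad
\Theta>51^\circ .
\label{bound}
\end{equation}

For the proof we use Takagi's factorization of a complex symmetric matrix,
$M=\sum_k m_kv_kv_k^T$, where the orthonormal vectors $v_k$ are the left-handed
mass eigenstates. Put $t=v_3$. The squared moduli of the elements of
$M/m_3-tt^T$ add up to $\epsilon^2$, so that
$2\sum_{j<k}|t_jt_k-c/m_3|^2\le\epsilon^2$. Any three numbers obey
$\sum_{j<k}|w_j-w_k|^2\le3\sum_j|w_j|^2$. Hence
\begin{equation}
|t_1|^2|t_2-t_3|^2+|t_2|^2|t_3-t_1|^2+|t_3|^2|t_1-t_2|^2\le\kappa^2,
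\label{F}
\end{equation}
with $\kappa=\sqrt{3/2}\,\epsilon<0.025$. We label the components so that
$|t_1|\le|t_2|\le|t_3|$ and distinguish two cases.
\begin{enumerate}
\item[a)] $|t_1|\ge0.4$. Let $\theta$ be the angle between the rays $t$ and
$(1,1,1)$. Since $\sum_{j<k}|t_j-t_k|^2=3\sin^2\theta$, eq.~(\ref{F}) gives
$\sqrt3\,|t_1|\sin\theta\le\kappa$, and so $\sin\theta<0.037$. The components
of a unit vector orthogonal to $(1,1,1)$ have modulus at most $\sqrt{2/3}$.
Therefore $\sqrt3\,|t_1|\ge\cos\theta-\sqrt2\sin\theta>0.925$, and
$\sin\theta\le\kappa/0.925$.
\item[b)] $|t_1|<0.4$. Since $|t_3|^2\ge1/3$, eq.~(\ref{F}) gives
$|t_1-t_2|\le\sqrt3\,\kappa$. Thus $|t_2|<0.444$ and $|t_3|>0.8$. Let $\theta$
be the angle between $t$ and the third coordinate axis. The first two terms of
(\ref{F}) give $(|t_3|-|t_2|)\sin\theta\le\kappa$, and so $\sin\theta<0.071$.
Therefore $|t_3|-|t_2|\ge\cos\theta-\sin\theta>0.925$, and again
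$\sin\theta\le\kappa/0.925$.
\end{enumerate}
In both cases $\sin\theta\le1.325\,\epsilon$, which implies
$\theta\le4\epsilon/3$. Each heavy quark therefore lies within $4\epsilon_q/3$
of one of four rays, the democratic one or a coordinate axis. These rays are at
least $54.7^\circ$ apart. The triangle inequality gives the first alternative
in (\ref{bound}) if both quarks are near the same ray, and the second
otherwise. This completes the proof.

Numerically the first alternative reads $|V_{cb}|\le\Theta\le0.030$. The whole
class (\ref{diag}) is excluded.

The geometry of eq.~(\ref{old}) suggests a way out. The democratic term points
along the body diagonal $n=(1,1,1)/\sqrt3$ of a cube, and the breaking term
along its axis $z=(0,0,1)$. The factor $1/\sqrt2$ is the cotangent of the angle
$\vartheta=54.7^\circ$ between them. Between \underline{spinors} pointing in
the same two directions the angle is only half as large, and the factor becomes
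\begin{equation}
x=\cot\frac{\vartheta}{2}=\frac{1+\sqrt3}{\sqrt2}=1.932 .
\end{equation}
This is close to what experiment requires.

We therefore take the first family to be a singlet $\ket1$, and the two heavy
families to be a spinor of the rotation group of the cube, i.e.\ a doublet of
the binary octahedral group. (A splitting into a doublet and a singlet is
familiar from $U(2)$ models$^{15)}$, where the doublet contains the light
families.) Let $\ket k$ be the state with spin along the unit vector $k$. The
democratic term is
\[
\ket n\bra n=\frac12\left(1+\frac{\sigma_1+\sigma_2+\sigma_3}{\sqrt3}\right).
\]
The group $S_3$ now permutes the three components of the spin, instead of the
three families. Its odd elements are reflections of the cube. They act on
spinors antiunitarily, and are thus $CP$ transformations.

Besides $n$ and $z$ we need the two face diagonals perpendicular to $z$,
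\[
p=(-1,1,0)/\sqrt2,\qquad r=(-1,-1,0)/\sqrt2 .
\]
Our ansatz is the same for both charge channels:
\begin{equation}
M_q=A_q\,\ket n\bra n+B_q\,\ket{-z}\bra z
+C_q\,\big(\ket1\bra p+\ket r\bra1\big).
\label{ansatz}
\end{equation}
Rows refer to the left-handed quarks. The six coefficients are real, and we
choose the signs $A_q>0$, $C_q>0$, $B_d<0<B_u$. The first term is invariant
under $S_3$ and gives mass to the third family. The second preserves the
exchange $S_2$ of the first two axes and gives mass to the second family. The
third breaks $S_2$, since $p$ is odd under it. Hence $CP$ violation appears
together with the masses of the first family.

To write out (\ref{ansatz}) we use the basis $\ket1$, $\ket2=\ket{-n}$,
$\ket3=\ket n$. A direction with polar angle $\theta$ and azimuth $\varphi$
about $n$ has the spinor
$\cos\frac\theta2\ket3+e^{i\varphi}\sin\frac\theta2\ket2$, up to a phase. For
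$z$, $r$ and $p$ these angles are $(\vartheta,0)$, $(\vartheta+90^\circ,0)$ and
$(90^\circ,-90^\circ)$. In this basis $S_2$ is complex conjugation. With
$f=\cos\frac\vartheta2=0.888074$, $g=\sin\frac\vartheta2=0.459701$ and
$fg=1/\sqrt6$ we have
\[
\begin{array}{ll}
\ket z=(0,g,f)^T, & \ket{-z}=(0,f,-g)^T,\\[1mm]
\ket r=(0,f+g,f-g)^T/\sqrt2,\qquad & \ket p=(0,1,i)^T/\sqrt2 ,
\end{array}
\]
and therefore
\begin{equation}
M=\left[\begin{array}{ccc}
0 & C/\sqrt2 & -iC/\sqrt2\\[1mm]
(f+g)\,C/\sqrt2 & fgB & f^2B\\[1mm]
(f-g)\,C/\sqrt2 & -g^2B & A-fgB
\end{array}\right].
\label{matrix}
\end{equation}
The phases of $\ket p$ and $\ket r$ are immaterial, since they can be absorbed
in the singlet fields.

No continuous parameter is hidden in the numerical coefficients of
(\ref{matrix}). To see this we use the known method of fixing a term by the
subgroup which it leaves unbroken$^{16)}$. Consider the group generated by
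left--right exchange $M\to M^\dagger$, by $M\to M^*$, and by $M\to UMU'$. Here
$U$ and $U'$ are independent matrices ${\rm diag}(e^{i\alpha},h)$, and $h$ is a
spinor rotation of the cube times an arbitrary phase. {\it Each of the three
terms in (\ref{ansatz}) is determined, up to a real factor, by its invariance
group.}

Indeed, if $k$ is an $N$-fold axis of the cube, one allowed $h$ is
$R_k=\ket k\bra k+e^{2\pi i/N}\ket{-k}\bra{-k}$. It leaves only the multiples
of $\ket k$ unchanged. The three cases are as follows.
\begin{enumerate}
\item[a)] Invariance under left multiplication by ${\rm diag}(-1,R_n)$, and
separately under right multiplication by it, leaves only $A\ket n\bra n$.
Invariance under $M\to M^*$ makes $A$ real.
\item[b)] The same argument, with $R_{-z}$ on the left and $R_z$ on the right,
leaves only $B\ket{-z}\bra z$ with $B$ real.
\item[c)] Invariance under $M\to{\rm diag}(-1,1,1)\,M\,{\rm diag}(1,-1,-1)$
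leaves only the elements which connect the singlet with the doublet. Left
multiplication by ${\rm diag}(1,R_r)$ and right multiplication by
${\rm diag}(1,R_p)$ reduce these to $C\ket1\bra p+C'\ket r\bra1$. A quarter
turn about $z$ carries $p$ to $r$, so the group contains a matrix
$W={\rm diag}(1,h)$ with $W\ket p=\ket r$. Invariance under $M\to WM^\dagger W$
means $C'=C^*$. A half turn about $z$ carries $p$ to $-p$, so there is also a
$W'={\rm diag}(1,h')$ with $W'\ket p=\ket p^*$. Invariance under $M\to M^*W'$
means that $C$ and $C'$ are real.
\end{enumerate}
What we assume is that the mass matrix is the sum of these three terms, with
the same unbroken subgroups in the $u$ and $d$ channels.

We now eliminate $A$, $B$, $C$ in favor of the masses. Let $K$ be the real
lower $2\times2$ block of (\ref{matrix}). Its determinant is $AB/\sqrt6$, and
its adjugate is $\tilde K=A\ket2\bra2-B\ket{-z}\bra z$. Define
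\begin{align*}
S&={\rm tr}\,KK^T=A^2+B^2-2fg\,AB,\\
L&=\|\tilde K\ket r\|^2=(\tfrac12+fg)A^2-f(f+g)AB+\tfrac12B^2 .
\end{align*}
For every real doublet vector $v$ one has $|\langle p|v\rangle|^2=\|v\|^2/2$.
The squared moduli of the $2\times2$ minors of $M$ are then easily summed. The
minor $\det K$ gives $A^2B^2/6$. Those containing the first column but not the
first row give $C^2L$, those containing the first row but not the first column
give $C^2S/2$, and those containing both give $C^4$. Moreover
$\det M=-C^2\bra p\tilde K\ket r$. The three invariants of $H=MM^\dagger$ are
therefore, exactly,
\begin{equation}
\begin{aligned}
m_1^2+m_2^2+m_3^2&=S+2C^2,\\
m_1^2m_2^2+m_1^2m_3^2+m_2^2m_3^2&=\tfrac16A^2B^2+C^2(L+\tfrac12S)+C^4,\\
m_1^2m_2^2m_3^2&=\tfrac12C^4L .
\end{aligned}
\label{inv}
\end{equation}
Divide these equations by $m_3^2$, $m_2^2m_3^2$ and $m_1^2m_2^2m_3^2$. They
become polynomial equations for $A/m_3$, $B/m_2$ and $C^2/(m_1m_2)$, with
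$m_1/m_2$ and $m_2/m_3$ as parameters. When both ratios vanish, the solution is
\begin{equation}
A=m_3,\qquad B=\pm\sqrt6\,m_2,\qquad C=y\sqrt{2m_1m_2},
\label{lo}
\end{equation}
where
\[
y=(f+g)^{-1/2}=\big(1+\sqrt{2/3}\,\big)^{-1/4}=0.861 .
\]
The Jacobian at this point is triangular and nonsingular. For given signs
there is consequently a unique branch of solutions through (\ref{lo}), analytic
in the two ratios. On this branch $H$ depends on the masses alone. So do its
projectors $P_i=\prod_{j\ne i}(H-m_j^2)/(m_i^2-m_j^2)$, and so do the mixing
elements and the Jarlskog invariant:
\begin{equation}
|V_{ij}|^2={\rm tr}\,(P_iP_j),\qquad J={\rm Im}\,{\rm tr}\,(P_uP_dP_cP_s)
\label{exact}
\end{equation}
($i=u,c,t$; $j=d,s,b$). Equations (\ref{matrix}), (\ref{inv}) and
(\ref{exact}) are the exact relation between masses and mixing.

Its content is best seen in lowest order. The heaviest eigenvector of $H$ is
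then $(M_{13}/A,\,M_{23}/A,\,1)$. The first two components of the other
eigenvectors are $(\xi,1)$ and $(1,-\xi)$, with $\xi=M_{12}/M_{22}$. From
(\ref{lo}),
\[
\frac{M_{13}}{A}=-iy\frac{\sqrt{m_1m_2}}{m_3},\qquad
\frac{M_{23}}{A}=\pm x\frac{m_2}{m_3},\qquad
\xi=\pm y\sqrt{\frac{m_1}{m_2}},
\]
with the upper signs in the $u$ channel. Call the eigenvectors $e_u,\ldots,e_b$.
Orthogonality gives $V_{cb}=e_c^\dagger(e_b-e_t)$ and
$V_{ub}=e_u^\dagger(e_b-e_t)$, in which the third components are negligible. In
this phase convention $V_{cd}>0$ and $V_{cb}<0$, so that the angle $\gamma$ of
the unitarity triangle is $-\arg V_{ub}$. We obtain
\begin{align}
|V_{cb}|&\cong\frac{1+\sqrt3}{\sqrt2}
\left(\frac{m_s}{m_b}+\frac{m_c}{m_t}\right),\label{vcb}\\[1mm]
|V_{us}|&\cong y\left(\sqrt{\frac{m_d}{m_s}}+\sqrt{\frac{m_u}{m_c}}\right),
\\[1mm]
|V_{ub}|\,e^{i\gamma}&\cong y\left[\sqrt{\frac{m_u}{m_c}}\;|V_{cb}|
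+i\left(\frac{\sqrt{m_dm_s}}{m_b}-\frac{\sqrt{m_um_c}}{m_t}\right)\right].
\label{vub}
\end{align}
Equation (\ref{vcb}) replaces eq.~(\ref{old}). The other two equations supply
the remaining two angles and the phase. The relative corrections are of order
$m_1/m_2$ and $m_2/m_3$. In this approximation one finds $|V_{cb}|=0.0434$,
$|V_{us}|=0.232$, $|V_{ub}|=0.00387$ and $\gamma=64.5^\circ$.

Since the corrections amount to a few percent, we use the exact equations for
the comparison with experiment. For the central values in (\ref{masses}), and
in units of $m_3$, the solutions of (\ref{inv}) and the resulting elements of
$H$ are
\[
\begin{array}{c|c|c}
 & d\ \mbox{channel} & u\ \mbox{channel}\\ \hline
A & 0.981180 & 1.003632\\
B & -0.044453 & 0.0089629\\
C & 0.0051093 & 0.00019970\\ \hline
H_{11} & 2.6105\cdot10^{-5} & 3.988\cdot10^{-8}\\
H_{22} & 1.58219\cdot10^{-3} & 6.3394\cdot10^{-5}\\
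H_{33} & 0.998746 & 0.999950\\
H_{12} & (-0.65565+1.26662\,i)\cdot10^{-4} & (5.1670-9.9819\,i)\cdot10^{-7}\\
H_{13} & (0.03394-3.61039\,i)\cdot10^{-3} & (-0.0027-1.4121\,i)\cdot10^{-4}\\
H_{23} & -0.0351984 & 0.0070617
\end{array}
\]
The eigenvectors, before normalization, are
\[
\begin{array}{l}
e_d=(1,\;\;0.18887-0.00169\,i,\;\;0.006622-0.003675\,i),\\
e_s=(-0.18910-0.00183\,i,\;\;1,\;\;0.035255+0.000684\,i),\\
e_b=(0.000036-0.003615\,i,\;\;-0.035255,\;\;1),\\[1mm]
e_u=(1,\;\;-0.03835-0.00007\,i,\;\;0.000271-0.000141\,i),\\
e_c=(0.03835-0.00007\,i,\;\;1,\;\;-0.007062-0.000005\,i),\\
e_t=(-0.000141\,i,\;\;0.007062,\;\;1).
\end{array}
\]
All these numbers can be checked by substitution. The scalar products of the
normalized vectors are
\begin{equation}
V=\left[\begin{array}{ccc}
0.9748+0.0001\,i & -0.2232-0.0017\,i & 0.001657-0.003472\,i\\
0.2230-0.0016\,i & 0.9739-0.0001\,i & -0.04226-0.00013\,i\\
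0.007817-0.003484\,i & 0.04155+0.00065\,i & 0.9991
\end{array}\right].
\end{equation}
In the following table the theoretical errors are those of (\ref{masses}),
taken as independent and propagated in lowest order. The experimental moduli
and $J$ come from the global fit of the Particle Data Group, and the two angles
from direct measurements$^{6)}$. The last column gives the difference in units
of the combined error.
\[
\begin{array}{c|c|c|r}
 & \mbox{from the masses} & \mbox{experiment} & \\ \hline
|V_{us}| & 0.2232\pm0.0010 & 0.22517\pm0.00068 & -1.6\\[1mm]
10^3\,|V_{cb}| & 42.3\pm0.6 & 41.89^{+0.81}_{-0.69} & +0.4\\[1mm]
10^3\,|V_{ub}| & 3.85\pm0.06 & 3.763^{+0.088}_{-0.083} & +0.8\\[1mm]
10^3\,|V_{td}| & 8.56\pm0.13 & 8.63^{+0.19}_{-0.17} & -0.3\\[1mm]
10^5\,J & 3.21\pm0.10 & 3.16^{+0.13}_{-0.11} & +0.3\\[1mm]
\beta & (23.4\pm0.1)^\circ & (22.6\pm0.5)^\circ & +1.6\\[1mm]
\gamma & (65.1\pm0.3)^\circ & (66.4^{+2.7}_{-2.8})^\circ & -0.5
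\end{array}
\]
Only four of these quantities are independent. Taking $|V_{us}|$, $|V_{cb}|$,
$\beta$ and $\gamma$, and neglecting correlations, one has $\chi^2\approx6$ for
four observables. No continuous parameter has been fitted to any of them.

Three limitations of this result should be kept in mind.
\begin{enumerate}
\item[a)] The group, the axes and the signs in (\ref{ansatz}) were chosen with
the data in view. There are many discrete alternatives, so the value of
$\chi^2$ shows that the ansatz is viable, but is not statistical evidence for
it.
\item[b)] We have not derived the three terms from a scalar potential. A
dynamical model must produce their orientation, and must keep terms nonlinear
in the symmetry breaking small.
\item[c)] We have imposed the ansatz at $M_Z$, the reference scale of ref.~[5].
In the one-loop running of the Standard Model$^{17)}$, dominated by the top
coupling $y_t$, the quantities $m_s/m_b$, $|V_{cb}|$ and $|V_{ub}|$ grow between
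$M_Z$ and $\mu$ by the factor
$\eta=\exp\big(\frac{3}{32\pi^2}\int y_t^2\,d\ln\mu\big)$. The ratio $m_c/m_t$
falls by the same factor, while $m_d/m_s$, $m_u/m_c$, $|V_{us}|$ and $\gamma$
stay fixed. Imposing the ansatz at $\mu$ thus amounts to replacing $m_t$ by
$\eta^2m_t$ in eqs.~(\ref{vcb})--(\ref{vub}). Up to $100$~TeV one has
$\eta\le1.065$. At this bound $|V_{cb}|$ is lower by $0.0008$, and $\beta$ and
$\gamma$ are higher by $0.5^\circ$, which would put $\beta$ about $2.7$
standard deviations above experiment. The present data favor a low scale.
\end{enumerate}
Since only the scale remains to be chosen, the ansatz is easy to refute. It
would be excluded if a more precise measurement confirmed $\beta=22.5^\circ$,
the leading-order value considered in refs.~[10, 11]. It also requires that the
conflict over $|V_{cb}|$ be resolved near the inclusive value $0.042$, and not
near the exclusive value $0.0395$ (both as quoted in ref.~[14]).

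In summary, the diagonal breaking of the democratic symmetry fails in all its
forms. The chain $S_3\to S_2\to1$ remains viable, however, if it is realized on
a spinor. The linear relation between $V_{cb}$ and the mass ratios then holds
with the half angle in place of the full one, and the last step of the chain
gives the Cabibbo angle, $V_{ub}$ and the $CP$ violating phase. In this scheme
the six quark masses are the only continuous parameters of the quark mass
matrices.

\bigskip
{\bf References}
{\small
\begin{enumerate}
\item R. Gatto, G. Sartori and M. Tonin, Phys. Lett. B 28 (1968) 128;
S. Weinberg, Trans. New York Acad. Sci. 38 (1977) 185;
H. Fritzsch, Phys. Lett. B 70 (1977) 436.
\item S. Antusch, K. Hinze and S. Saad, arXiv:2510.01312. We use their results
for the 2024 input, and the masses at 2 GeV for $m_d/m_s$.
\item H. Harari, H. Haut and J. Weyers, Phys. Lett. B 78 (1978) 459.
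\item H. Fritzsch and D. Holtmannsp\"otter, arXiv:hep-ph/9406241. For
nondiagonal breaking of $S_3$, with $M_{23}/M_{22}$ as a parameter, see
A. Mondrag\'on and E. Rodr\'{\i}guez-J\'auregui, arXiv:hep-ph/9807214.
\item H. Fritzsch, {\it The Symmetry and the Problem of Mass Generation},
LMU--02/97 (1997).
\item F. Takahashi et al. (Particle Data Group), Int. J. Mod. Phys. A 41 (2026)
2630011, as quoted in ref.~[10] and by J.-M. G\'erard and Z.-z. Xing,
arXiv:2612.18385.
\item B. Belfatto and Z. Berezhiani, arXiv:2305.00069.
\item G.-J. Ding, X.-G. Liu, J.-N. Lu and M.-H. Weng, arXiv:2307.14926.
\item B.-Y. Qu, J.-N. Lu and G.-J. Ding, arXiv:2506.19822.
\item N. Arkani-Hamed, C. Figueiredo, L. J. Hall and C. A. Manzari,
arXiv:2607.27315. Two features of our matrix (\ref{matrix}) occur in earlier
textures: a nonzero $(1,3)$ element in R. G. Roberts, A. Romanino, G. G. Ross
and L. Velasco-Sevilla, arXiv:hep-ph/0104088, and purely imaginary elements in
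I. Masina and C. A. Savoy, arXiv:hep-ph/0603101.
\item P. F. Harrison and W. G. Scott, JHEP 07 (2025) 155, arXiv:2501.18508.
\item J. L. Rosner and M. P. Worah, arXiv:hep-ph/9211317.
\item J. L. Chkareuli, C. D. Froggatt and H. B. Nielsen, arXiv:hep-ph/0109156.
\item V. Barger, arXiv:2608.10312.
\item R. Barbieri, G. Dvali and L. J. Hall, Phys. Lett. B 377 (1996) 76.
\item L. Michel and L. A. Radicati, Ann. Phys. 66 (1971) 758. For unbroken $CP$
transformations see F. Feruglio, C. Hagedorn and R. Ziegler, JHEP 07 (2013)
027.
\item K. S. Babu, Z. Phys. C 35 (1987) 69; M. Olechowski and S. Pokorski,
Phys. Lett. B 257 (1991) 388.
\end{enumerate}
}

\end{document}
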